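\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rd}{\rho_{\mathbf{D}}}
\newcommand{\Dq}{D^{(q)}}
\newcommand{\De}{D^{(e)}}

\title{Exact rates for the quantization and entropy coding\\ of jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the quantization of jump processes whose number of jumps is controlled by Poisson weights. Aurzada, Dereich, Scheutzow, and Vormoor estimated the logarithm of the quantization error. We determine the error itself. This is done up to a constant factor for regular state spaces of any dimension, and up to a factor $1+o(1)$ for finite state spaces and for compound Poisson processes with discrete or absolutely continuous increments. For compound Poisson processes in $\R^d$ whose increments are subject to a moment condition only, we find the logarithmic rate of the quantization error and the order of the entropy coding error. In particular, we prove the conjectures of these authors on increments that are uniform on a cube or on the Cantor set.

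\smallskip\noindent
\emph{Key words:} high resolution quantization; entropy coding; distortion rate function; jump process; compound Poisson process; random coding
\end{abstract}

\section{Introduction and results}

\subsection{Statement of the problem}

This article is about approximating a random step function by a signal of limited complexity. Let $X$ be a random variable in a space with a distortion measure $\rho$, that is, a measurable, symmetric, non-negative function vanishing exactly on the diagonal. A moment $s>0$ is fixed throughout. For a finite set $\CC$, called a codebook, put $\rho(X,\CC):=\min_{f\in\CC}\rho(X,f)$. The \emph{quantization error}, the \emph{entropy coding error}, and the \emph{distortion rate function} at rate $r\ge0$ are
\begin{align*}
\Dq(r)&:=\inf\{(\E\rho(X,\CC)^s)^{1/s}:\ \log\#\CC\le r\},\\
\De(r)&:=\inf\{(\E\rho(X,\hat X)^s)^{1/s}:\ H(\hat X)\le r\},\\
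D(r)&:=\inf\{(\E\rho(X,\hat X)^s)^{1/s}:\ I(X;\hat X)\le r\}.
\end{align*}
Here $H$ is entropy and $I$ is mutual information, both in nats. One always has $D\le\De\le\Dq$.

For finite-dimensional signals the theory is presented in \cite{GL}. The strong asymptotics of $\Dq$ are known for many Gaussian processes (\cite{LP04}, \cite{DS}), and the order is known for many L\'evy processes with infinite L\'evy measure (\cite{AD}). See \cite{HY} for recent work on It\^o processes. Processes with finitely many jumps behave differently. After first results in \cite{LP08} and \cite{Vor}, Aurzada, Dereich, Scheutzow, and Vormoor \cite{ADSV} proved that
\begin{equation}\label{eq:old}
-\log\Dq(r)\gtrsim\sqrt{\frac{2}{s(1+\gamma)}\,r\log r},
\end{equation}
where $\gamma$ is the upper box dimension of the state space or the upper quantization dimension of the increments. They obtained the converse for $\gamma=0$, and for compound Poisson processes in $\R^d$ with an absolutely continuous component, where $\gamma=d$. They conjectured the converse for Cantor distributed increments. They also conjectured the order of $\De$ for Cantor distributed and for uniform increments. We are not aware of a later improvement of their results. The related papers \cite{GAG} and \cite{KSH} treat, respectively, the entropy of a prescribed discretization of Poisson noise and rate distortion bounds for point patterns.

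Even where it is sharp, (\ref{eq:old}) leaves a factor $\exp(o(\sqrt{r\log r}))$ undetermined. We reduce this factor to a constant under regularity assumptions (Theorems~\ref{thm:general} and~\ref{thm:weak}) and to $1+o(1)$ in the principal examples (Theorems~\ref{thm:finite} and~\ref{thm:strong}). For compound Poisson processes we also solve both coding problems without any regularity assumption: quantization on the logarithmic scale (Theorem~\ref{thm:log}) and entropy coding up to a constant factor (Theorem~\ref{thm:entropy}). The three conjectures follow. In general, however, the quantization dimension turns out not to be the right parameter in (\ref{eq:old}).

\subsection{Notation and the model}

We use the setting of \cite{ADSV}. Given a space $E$ with distortion measure $\rho$, let $\DD$ be the set of right-continuous step functions $[0,1[\,\to E$ with finitely many jumps. All coding quantities refer to a $\DD$-valued signal $X$ and the distortion measure
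\[
\rd(f,g):=\int_0^1\rho(f(t),g(t))\dd t .
\]
Let $N$ be the number of jumps of $X$, let $Y_1<\dots<Y_N$ be their positions, and let $A_0,\dots,A_N$ be the successive values. For a deterministic path $x$ with $k$ jumps we write $y_i$ and $a_i$ instead, with primes for a second path $x'$. The spacings are $\ell_i:=y_{i+1}-y_i$, $0\le i\le k$, where $y_0:=0$ and $y_{k+1}:=1$. In a linear space the increments are $Z_i:=A_i-A_{i-1}$ and $z_i:=a_i-a_{i-1}$. Conditioning on $\{N=k\}$ is indicated by $\P_k$ and $\E_k$.

Fix $\lambda>0$ and set $p_k:=e^{-\lambda}\lambda^k/k!$. We call $X$ \emph{Poissonian} if its jump positions form a Poisson point process of intensity $\lambda$ and its values are the first terms of a sequence $(A_i)_{i\ge0}$, with $A_i\ne A_{i-1}$, that is independent of the positions.

The relations $f\sim g$, $f\lesssim g$, and $f\approx g$ mean, respectively, that $f/g\to1$, that $\limsup f/g\le1$, and that $f/g$ eventually stays between two positive constants. The letters $c,C$ denote positive constants that may change from line to line. They never depend on $r$, $k$, $m$, $\eps$, or a codeword.

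Our results are expressed through the functions
\[
\Psi_b(\tau):=\sum_{k=1}^\infty p_k\,e^{-\tau/(k+b)},\qquad b\ge0 .
\]
Let $\kappa=\kappa(\tau)>\lambda$ solve $\kappa^2\log(\kappa/\lambda)=\tau$, so that $\kappa\sim\sqrt{2\tau/\log\tau}$. Lemma~\ref{lem:psi} shows that
\begin{equation}\label{eq:psi}
\Psi_b(\tau)\sim\frac{(\kappa/\lambda)^b}{\sqrt{\log\tau}}\,\exp\Big(\kappa-\lambda-\frac{2\tau}{\kappa}\Big),\qquad\tau\to\infty .
\end{equation}
In particular, $-\log\Psi_b(\tau)\sim\sqrt{2\tau\log\tau}$.

The results are stated in the next two subsections. Section~\ref{sec:upper} contains the explicit coding schemes, and Section~\ref{sec:lower} the matching lower bounds for quantization. The exact constants are derived in Section~\ref{sec:const}. Section~\ref{sec:entropy} deals with entropy coding.

\subsection{Upper and lower bounds for general state spaces}

\begin{thm}\label{thm:general}
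Let $\gamma\ge0$, $K\ge1$, and $b:=\gamma/(1+\gamma)$.
\begin{enumerate}
\item[(a)] Assume that $\rho$ is bounded, that $E$ has an $\eps$-net of at most $K\eps^{-\gamma}$ points for every $\eps\le1$, and that $\P(N=k)\le Kp_k$ for all $k$. Then, for $r\ge1$,
\[
\Dq(r)\le C\,\Psi_b\Big(\frac{sr}{1+\gamma}\Big)^{1/s}.
\]
\item[(b)] Let $\gamma>0$, let $(E,\rho)$ be a separable metric space, and let $X$ be Poissonian. Assume that the law of $A_0$ and regular conditional laws of $A_i$ given $A_0,\dots,A_{i-1}$ assign mass at most $K\eps^\gamma$ to every ball of radius $\eps>0$. Then, for $r\ge0$,
\[
\Dq(r)\ge c\,\Psi_b\Big(\frac{sr}{1+\gamma}\Big)^{1/s}.
\]
\end{enumerate}
\end{thm}

Part (a) allows any dependence between positions and values. It applies to every $\gamma$ above the upper box dimension, so taking logarithms gives Theorem~1 of \cite{ADSV}. Both parts apply if the $A_i$ are independent with an Ahlfors regular law on a compact space, such as a cube or the Cantor set. Thus (a) is optimal up to the constant for every real $\gamma>0$. For finite state spaces we can identify the constant.

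\begin{thm}\label{thm:finite}
Let $(E,\rho)$ be a finite metric space and let $X$ be Poissonian. Denote by $w_k$ the probability mass function of $(A_0,\dots,A_k)$. Assume that there are constants $h$ and $\chi$ such that, in probability,
\[
-\frac1k\log w_k(A_0,\dots,A_k)\to h,\qquad\frac1k\sum_{i=1}^k\log\rho(A_{i-1},A_i)\to\chi .
\]
Then
\[
\Dq(r)\sim\tfrac12\,e^{h+\chi}\,\Psi_0(sr)^{1/s}.
\]
\end{thm}

The assumption holds if $(A_i)$ is an irreducible Markov chain. By the theorems of Shannon--McMillan and Birkhoff, it also holds if $(A_i)$ is stationary and ergodic.

\subsection{Compound Poisson processes in $\R^d$}

In this subsection $E=\R^d$ carries any norm $|\cdot|$, and $X$ is a compound Poisson process. That is, $X$ is Poissonian, $A_0=0$, and the increments are independent copies of a vector $Z$ with law $\mu$, where $\mu(\{0\})=0$. For quantization we assume that
\begin{equation}\label{eq:mom}
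\E|Z|^{s'}<\infty\qquad\text{for some }s'>s .
\end{equation}
Let $Q_\eps(z)$ be the cube of the form $\eps(j+[0,1[^d)$, $j\in\mathbb Z^d$, that contains $z$. Define
\[
J_\eps(z):=\log\frac{1+|z|/\eps}{\mu(Q_\eps(z))}.
\]
This is the number of nats that a jump of size $z$ costs at resolution $\eps$. The numerator accounts for its position and the denominator for its size. Entropy coding is governed by the mean of $J_\eps(Z)$, and quantization by its exponential moments. For integers $m\ge2$ put
\[
M_m(t):=\E\exp\big(tJ_{e^{-m}}(Z)\big),\qquad\theta(m):=\sup\{t\ge0:\ M_m(t)\le m\}.
\]

\begin{thm}\label{thm:log}
For every compound Poisson process satisfying (\ref{eq:mom}),
\[
-\log\Dq(r)\sim\Phi(r):=\min_{m\ge2}\Big(m+\frac rs\,\theta(m)\Big).
\]
\end{thm}

Usually $\Phi$ can be read off from the local dimension $\Gamma_m:=-m^{-1}\log\mu(Q_{e^{-m}}(Z))$.

\begin{cor}\label{cor:dim}
Assume (\ref{eq:mom}) and let $\gamma\ge0$.
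\begin{enumerate}
\item[(a)] If, for each $\delta>0$, $\P(\Gamma_m>\gamma+\delta)$ decays faster than every power of $m$, then (\ref{eq:old}) holds. The upper quantization dimension of order $s$ of $\mu$ is such a number $\gamma$.
\item[(b)] If $\liminf_m\P(\Gamma_m>\gamma-\delta)>0$ for each $\delta>0$, then (\ref{eq:old}) holds with $\lesssim$ in place of $\gtrsim$.
\end{enumerate}
\end{cor}

To go beyond the logarithmic scale, put $\xi_\eps:=J_\eps(Z)-(1+\gamma)\log(1/\eps)$. We call $\mu$ \emph{$\gamma$-regular} if $\sup_{\eps\le1}\E|\xi_\eps|<\infty$ and
\begin{equation}\label{eq:reg}
\sup_{\eps\le1}\E e^{t\xi_\eps}<\infty\qquad\text{for some }t>0 .
\end{equation}
For instance, let $\gamma>0$ and suppose that, for all $\eps\le1$, at most $K\eps^{-\gamma}$ cubes $Q_\eps$ have positive mass and each has mass at most $K\eps^\gamma$. Then $Z$ is bounded, $\E e^{\xi_\eps}\le C$, $\xi_\eps\ge\log|Z|-C$, and $\log|Z|$ is integrable. So $\mu$ is $\gamma$-regular.

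\begin{thm}\label{thm:weak}
If (\ref{eq:mom}) holds and $\mu$ is $\gamma$-regular, then
\[
\Dq(r)\approx\Psi_0\Big(\frac{sr}{1+\gamma}\Big)^{1/s}.
\]
\end{thm}

\begin{thm}\label{thm:strong}
Assume (\ref{eq:mom}) and that $\chi:=\E\log|Z|$ is finite.
\begin{enumerate}
\item[(a)] Let $\mu$ be discrete with $\sum_z\mu(\{z\})^q<\infty$ for some $q\in\,]0,1[$, and put $h:=H(Z)$. Then
\[
\Dq(r)\sim\tfrac12\,e^{h+\chi}\,\Psi_0(sr)^{1/s}.
\]
\item[(b)] Let $\mu$ have a density $\varphi$ with $\E|\log\varphi(Z)|<\infty$, and put $h:=-\E\log\varphi(Z)$. Then
\[
\Dq(r)\sim(1+d)\left(\frac{e^{h+\chi-d(1+\gamma_{\rm E})}}{2\,d!\,\omega}\right)^{1/(1+d)}\Psi_0\Big(\frac{sr}{1+d}\Big)^{1/s},
\]
where $\omega$ is the volume of the unit ball and $\gamma_{\rm E}$ is Euler's constant.
\end{enumerate}
\end{thm}

We turn to entropy coding. For general real-valued compound Poisson processes, $-\log\De(r)\approx r$ was shown in \cite{AD}. The lower bound in \cite{ADSV} has order $e^{-r/\lambda}$ and requires $s\ge1$ and jumps that are bounded away from zero.

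\begin{thm}\label{thm:entropy}
Assume only that $\E\log(1+|Z|)<\infty$. Then $R(\eps):=\lambda\,\E J_\eps(Z)$ is finite for $\eps\le1$ and, for every $s>0$,
\[
D(R(\eps))\approx\De(R(\eps))\approx\eps,\qquad\eps\to0 .
\]
In particular, if $\mu$ is $\gamma$-regular, then $D(r)\approx\De(r)\approx e^{-r/((1+\gamma)\lambda)}$.
\end{thm}

The first three of the following examples are those of \cite[Section~1.5]{ADSV}.

\begin{exa}
For the Poisson counting process $h=\chi=0$. Hence
\[
\Dq(r)\sim\frac{1}{2(\log r)^{1/(2s)}}\,\exp\Big(\frac{\kappa-\lambda}{s}-\frac{2r}{\kappa}\Big),\qquad\text{where }\kappa^2\log\frac\kappa\lambda=sr .
\]
By Theorem~\ref{thm:finite}, the same formula holds for the Poissonian process that alternates between $0$ and $1$.
\end{exa}

\begin{exa}
The uniform law on $[0,1]^d$ is $d$-regular. Thus $\De(r)\approx e^{-r/((1+d)\lambda)}$, as conjectured in \cite{ADSV}. For the maximum norm, Theorem~\ref{thm:strong}(b) applies with $h=0$, $\chi=-1/d$, and $\omega=2^d$. For $d=1$ it gives $\Dq(r)\sim e^{-1-\gamma_{\rm E}/2}\,\Psi_0(sr/2)^{1/s}$.
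\end{exa}

\begin{exa}
The uniform law on the Cantor set is $\gamma$-regular with $\gamma=\log2/\log3$. Thus $\Dq(r)\approx\Psi_0(sr/(1+\gamma))^{1/s}$ and $\De(r)\approx e^{-r/((1+\gamma)\lambda)}$. This proves both conjectures made for this law in \cite{ADSV}, the first in a stronger form.
\end{exa}

\begin{exa}\label{ex:biased}
Let the ternary digits of $Z\in[0,1]$ be independent and equal to $0$ or $2$ with positive probabilities $q_1\ne q_2$, $q_1+q_2=1$. Then (\ref{eq:old}) holds with $\sim$ for
\[
\gamma=-(q_1\log q_1+q_2\log q_2)/\log3 .
\]
For every $s$ this is strictly less than the quantization dimension of order $s$. So the bound of \cite{ADSV} is not sharp here, even on the logarithmic scale.
\end{exa}

\begin{exa}\label{ex:atomic}
Let $0<\beta<1$, let $\nu_n$ be uniform on $\{1+j/\lceil e^n\rceil:0\le j<\lceil e^n\rceil\}$, and let $\mu$ be proportional to $\sum_{n\ge1}n^{-1-\beta}\nu_n$. Then
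\[
-\log\Dq(r)\sim\sqrt{\frac{1+\beta}{s}\,r\log r}.
\]
All these laws are purely atomic and have the same support. Hence the rate is not determined by the Hausdorff or packing dimension of $\mu$, nor by any dimension of its support.
\end{exa}

The last two examples are verified at the end of Section~\ref{sec:lower}. We do not obtain exact constants for fractal increments or for entropy coding.

Several ingredients of the proofs come from earlier work. From \cite{ADSV} we take the conditioning on $N$, the counting of monotone vectors of positions, the small ball approach, and the localization of jumps in dyadic intervals. Rounding the values of the path, and locating large jumps more precisely than small ones, are devices from \cite{AD}. That volume bounds and random codebooks give the same constant in high dimension goes back to Zador \cite{Za}. Converse bounds by exponential moments are standard in rate distortion theory, see \cite{Cs} and \cite{KV}. The link between grid entropy and rate distortion in $\R^d$ is the subject of \cite{KD}. The main new tools are the small ball estimate in Lemma~\ref{lem:ball}, which holds for every $\mu$, and the local description of $\rd$ in Lemma~\ref{lem:local}.

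\section{Upper bounds}\label{sec:upper}

From now on $\alpha:=1+\gamma$. We begin with the sum $\Psi_b$. Let $\KK(\tau)$ be the set of integers in $[\kappa/2,2\kappa]$.

\begin{lem}\label{lem:psi}
Relation (\ref{eq:psi}) holds. For large $\tau$, the terms with $k\notin\KK(\tau)$ contribute at most $e^{-\kappa}\Psi_b(\tau)$ to $\Psi_b(\tau)$.
\end{lem}

\begin{proof}
Put $u=k+b$ and $\phi(u):=u\log(u/\lambda)-u+\tau/u$. By Stirling's formula the $k$-th term equals
\[
e^{-\lambda}(u/\lambda)^b(2\pi u)^{-1/2}e^{-\phi(u)}
\]
times a factor that does not depend on $\tau$ and tends to $1$ as $k\to\infty$. The function $\phi$ is convex, with $\phi'(\kappa)=0$, $\phi(\kappa)=2\tau/\kappa-\kappa$, and $\phi''(u)=1/u+2\tau/u^3$. Let $\sigma^2:=\kappa/\log\tau$. Then $\phi''(u)\sim\sigma^{-2}$ for $u\sim\kappa$, and $\phi''\ge c\sigma^{-2}$ on $[\kappa/2,2\kappa]$. By convexity,
\[
\phi(u)-\phi(\kappa)\ge c\,\sigma^{-2}\min\{(u-\kappa)^2,\ \kappa|u-\kappa|\},\qquad u>0 .
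\]
So the terms with $k\notin\KK(\tau)$ sum to at most $e^{-\phi(\kappa)-c\kappa\log\tau}$. In the variable $(u-\kappa)/\sigma$ the remaining terms form a Riemann sum of mesh $1/\sigma\to0$. By dominated convergence their sum is equivalent to
\[
e^{-\lambda}(\kappa/\lambda)^b(2\pi\kappa)^{-1/2}e^{-\phi(\kappa)}\sqrt{2\pi}\,\sigma,
\]
which is the right-hand side of (\ref{eq:psi}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
For $k\ge1$ put $\eps_k:=9eK^2e^{-r/(\alpha k+\gamma)}$. Suppose that $\eps_k\le1$ and let $n:=\lceil1/\eps_k\rceil$. Given a path with $k$ jumps, round its positions down to multiples of $1/(kn)$ and replace its values by points of an $\eps_k$-net. Rounding the positions affects a set of times of measure at most $\eps_k$. So the error is at most $(1+\sup\rho)\eps_k$.

The rounded positions are monotone. They can therefore be chosen in at most $\binom{kn+k-1}{k}\le(3e/\eps_k)^k$ ways, and the number of codewords is at most
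\[
(3e/\eps_k)^k(K\eps_k^{-\gamma})^{k+1}\le3^{-k}e^r .
\]
A constant path is treated as a path with one fictitious jump. One further, arbitrary codeword serves all $k$ with $\eps_k>1$. The union $\CC$ has at most $e^r/2+1\le e^r$ elements, and
\begin{equation}\label{eq:pathwise}
\rd(X,\CC)\le C\exp\Big(-\frac{r}{\alpha(N\vee1)+\gamma}\Big).
\end{equation}
Taking the $s$-th moment gives the assertion, since $\alpha k+\gamma=\alpha(k+b)$.
\end{proof}

In the rest of this section $X$ is a compound Poisson process. We write $S_\eps:=\sum_{i=1}^NJ_\eps(Z_i)$.

\begin{lem}\label{lem:code}
There is a constant $C_1$ with the following property. For each $\eps>0$ there are a function $\hat X_\eps$ of $X$ and weights $\pi_\eps\ge0$ on a countable subset of $\DD$, of total mass at most $1$, such that almost surely
\[
\rd(X,\hat X_\eps)\le C_1\eps,\qquad-\log\pi_\eps(\hat X_\eps)\le S_\eps+C_1(N+1).
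\]
\end{lem}

\begin{proof}
Let $N=k$. With integer parts taken coordinatewise, put
\[
W_i:=\lfloor A_i/\eps\rfloor-\lfloor A_{i-1}/\eps\rfloor,\qquad n_i:=1+\|W_i\|_\infty,\qquad\hat Y_i:=\frac{\lfloor kn_iY_i\rfloor}{kn_i},
\]
and $\hat X_\eps:=\eps\sum_{i=1}^kW_i\ind_{[\hat Y_i,1[}$. With $Y_i$ in place of $\hat Y_i$ this function would equal $\eps\lfloor X/\eps\rfloor$. Hence the error is at most $C\eps+\sum_i\eps|W_i|/(kn_i)\le C\eps$.

The path $\hat X_\eps$ is determined by the following data, to which we attach weights:
\begin{itemize}
\item the number $k$, with weight $2^{-k-1}$;
\item each cube $Q_\eps(Z_i)$, with weight $\mu(Q_\eps(Z_i))$;
\item each vector $W_i-\lfloor Z_i/\eps\rfloor\in\{0,1\}^d$, with weight $2^{-d}$;
\item the monotone sequence $(\lfloor kY_i\rfloor)_{i\le k}$, one of at most $4^k$, with weight $4^{-k}$;
\item each residue $\lfloor kn_iY_i\rfloor-n_i\lfloor kY_i\rfloor\in\{0,\dots,n_i-1\}$, with weight $1/n_i$.
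\end{itemize}
Given the preceding data, the weights at each stage sum to at most $1$. So the products of the weights, summed over all data sets, give at most $1$. Let $\pi_\eps(f)$ be the sum of these products over the data sets that produce $f$. The second inequality follows from $n_i\le C(1+|Z_i|/\eps)$.
\end{proof}

\begin{lem}\label{lem:theta}
Assume (\ref{eq:mom}). There is $t_0>0$ such that
\begin{equation}\label{eq:expmom}
\E e^{tJ_\eps(Z)}\le(C\eps^{-1-d})^t,\qquad0\le t\le t_0,\quad\eps\le1 .
\end{equation}
Moreover, $0<\theta(m)<\infty$, $\theta(m)\approx(\log m)/m$, and $M_m(\theta(m))\le m$, with equality for large $m$. Every minimizer $m=m(r)$ in the definition of $\Phi$ satisfies
\[
m\approx r\theta(m)\approx\Phi(r)\approx\sqrt{r\log r}.
\]
\end{lem}

\begin{proof}
Let $U:=(1+|Z|)^{-d-1}/\mu(Q_\eps(Z))$. Summing over the cubes gives, for any $\mu$ and $\eps\le1$,
\begin{equation}\label{eq:U}
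\E U\le\sum_Q\sup_{z\in Q}(1+|z|)^{-d-1}\le C\eps^{-d},\qquad e^{J_\eps(Z)}\le\eps^{-1}U(1+|Z|)^{d+2}.
\end{equation}
For $t_0:=s'/(s'+d+2)$, H\"older's inequality with exponents $1/t_0$ and $1/(1-t_0)$ yields (\ref{eq:expmom}) at $t=t_0$. Jensen's inequality extends it to smaller $t$. Thus $\theta(m)\ge c(\log m)/m$.

Since $J_\eps(Z)>0$, $\theta(m)$ is finite. Choosing $c$ with $\P(|Z|\ge c)\ge1/2$ we get $M_m(t)\ge(ce^m)^t/2$, whence $\theta(m)\le C(\log m)/m$. Monotone convergence gives $M_m(\theta(m))\le m$. Once $\theta(m)<t_0$, equality holds by continuity of $M_m$ on $[0,t_0]$.

Trying $m=\lceil\sqrt{r\log r}\rceil$ shows that $\Phi(r)\le C\sqrt{r\log r}$. For a minimizer, both $m$ and $r(\log m)/m$ are therefore at most $C\sqrt{r\log r}$. This forces $m\approx\sqrt{r\log r}$, and the last assertion follows.
\end{proof}

We now build a codebook in which the resolution depends on the path. For large $r$ let $r':=r-2\log r$ and
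\[
\CC_r:=\{0\}\cup\bigcup_{1\le m\le r}\{f:\ \pi_{e^{-m}}(f)\ge e^{-r'}\},\qquad L_m:=S_{e^{-m}}+C_1(N+1).
\]
Then $\#\CC_r\le1+e^r/r\le e^r/2$. If $1\le m\le r$ and $L_m\le r'$, then $\rd(X,\CC_r)\le C_1e^{-m}$. Looking at the first $m\le r$ with $L_m>r'$, if there is one, we obtain for $u\in\{s,2s\}$
\begin{equation}\label{eq:good}
\rd(X,\CC_r)^u\le Ce^{-ur}+C\sum_{m\ge2}e^{-um}\ind_{\{L_m>r'\}}\qquad\text{on }\{L_1\le r'\}.
\end{equation}
Assume (\ref{eq:mom}). Then $\rd(X,0)\le\sum_{i\le N}|Z_i|$ has a finite moment of order $s'$, and $\E e^{t_0L_1}<\infty$ by (\ref{eq:expmom}). The inequalities of H\"older and Markov give
\begin{equation}\label{eq:bad}
\E[\rd(X,\CC_r)^s;\,L_1>r']\le Ce^{-cr}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:log}, upper bound for the error]
Fix $\delta\in\,]0,1[$ and let $t:=(1-\delta)\theta(m)$, which is bounded in $m$. By Jensen's inequality $M_m(t)\le m^{1-\delta}$. Therefore
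\[
\E e^{tL_m}=e^{tC_1}\exp\big(\lambda(e^{tC_1}M_m(t)-1)\big)\le\exp(Cm^{1-\delta}).
\]
For large $r$ we have $r'\ge(1-\delta)r$. Markov's inequality then shows that, for all $m\ge2$,
\[
e^{-sm}\,\P(L_m>r')\le e^{-(1-\delta)^2s\Phi(r)}\exp(-\delta sm+Cm^{1-\delta}).
\]
The last factor is summable in $m$. Since $\Phi(r)=o(r)$, (\ref{eq:good}) and (\ref{eq:bad}) imply that $-\log\Dq(r)\gtrsim(1-\delta)^2\Phi(r)$. Now let $\delta\to0$.
\end{proof}

\begin{lem}\label{lem:reserve}
Assume (\ref{eq:mom}) and (\ref{eq:reg}). For large $r$ there is an event $B_r\supseteq\{N=0\}$ with
\begin{equation}\label{eq:reserve}
\E[\rd(X,\CC_r)^s;B_r]\le Ce^{-cr},\qquad
\E_k[\rd(X,\CC_r)^{2s};B_r^c]\le C(r^2e^{-r})^{2s/(\alpha k)}\quad(k\ge1).
\end{equation}
\end{lem}

\begin{proof}
Let $t$ be as in (\ref{eq:reg}). By Markov's inequality there is $C_2$ such that, for $k,m\ge1$,
\[
\P_k(L_m>r')\le e^{-t\alpha k(m_k-m)},\qquad m_k:=\frac{r'}{\alpha k}-C_2 .
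\]
Fix an integer $k_0$ with $t\alpha k_0\ge3s$, and put $B_r:=\{L_1>r'\}\cup\{N<k_0\}$. For $k\ge k_0$ the second estimate follows from (\ref{eq:good}), because
\[
\sum_me^{-2sm}\min\{1,e^{-3s(m_k-m)}\}\le Ce^{-2sm_k}.
\]
For $k<k_0$ it is trivial. To get the first estimate, let $m:=\lfloor r/(2\alpha k_0)\rfloor$. Then $\P_k(L_m>r')\le e^{-tr/3}$ for $0\le k<k_0$ and large $r$. On $\{L_1\le r'\}$ the error is at most $C_1$, and on $\{L_m\le r'\}$ it is at most $C_1e^{-m}$. Together with (\ref{eq:bad}) this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}, upper bound]
By (\ref{eq:reserve}) and the Cauchy--Schwarz inequality,
\[
\Dq(r)^s\le Ce^{-cr}+C\sum_{k\ge1}p_k\,r^{2s/(\alpha k)}e^{-sr/(\alpha k)}.
\]
The factor $r^{2s/(\alpha k)}$ tends to $1$ uniformly on $\KK(sr/\alpha)$ and never exceeds $r^{2s}$. By Lemma~\ref{lem:psi} the right-hand side is at most $C\Psi_0(sr/\alpha)$.
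\end{proof}

\section{Lower bounds for the quantization error}\label{sec:lower}

From here on $X$ is Poissonian and $\rho$ is a metric. Under $\P_k$ the positions have density $k!$ on the ordered simplex and are independent of the values. All lower bounds for $\Dq$ start from the union bound. For any event $G$, any $\eps>0$, and any codebook with $\#\CC\le e^r$, it gives
\begin{equation}\label{eq:union}
\E_k\rd(X,\CC)^s\ge\eps^s\Big(\P_k(G)-e^r\sup_{f\in\DD}\P_k\big(G,\ \rd(X,f)\le\eps\big)\Big).
\end{equation}

Let $x$ be a path with $k\ge1$ jumps. Let $I_i$ be the largest half-open dyadic interval that contains $y_i$ and has length $|I_i|\le\frac14\min\{\ell_{i-1},\ell_i,1/k\}$. We call $(I_1,\dots,I_k)$ the \emph{pattern} of $x$ and put
\[
V:=\sum_{i=1}^k\log\frac1{k|I_i|}.
\]
All summands are positive. For $k=0$ we set $V:=0$.

\begin{lem}\label{lem:pattern}
Let $k\ge1$.
\begin{enumerate}
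\item[(a)] We have $\E_kV\le5k$. The sum of $e^{-2V}$ over all patterns of length $k$ is at most $(2e)^k$.
\item[(b)] If $x$ and $x'$ have the same pattern and $\Delta_i:=\rho(a_i,a_i')$, then
\[
\sum_{i=1}^k|I_i|(\Delta_{i-1}+\Delta_i)\le\rd(x,x'),\qquad\sum_{i=1}^k\rho(a_{i-1},a_i)\,|y_i-y_i'|\le\rd(x,x').
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each spacing of $X$ satisfies $\P_k(k\ell_i\le u)=1-(1-u/k)^k\le u$ for $0\le u\le1$. Hence $\E_k\log_+(1/(k\ell_i))\le1$. Since $k|I_i|>\frac18\min\{k\ell_{i-1},k\ell_i,1\}$, we get $\E_kV\le(2+\log8)k\le5k$.

The sum of $(k|I|)^2$ over all dyadic intervals $I\subseteq[0,1[$ with $|I|\le1/k$ is at most $2k$. A pattern consists of $k$ disjoint intervals of this kind in increasing order. So the sum in question is at most $(2k)^k/k!\le(2e)^k$.

(b) Let $T_0,\dots,T_k$ be the components of $[0,1[\,\setminus\bigcup_iI_i$, and put $I_0=I_{k+1}=\emptyset$. Then $|T_i|\ge\ell_i/2\ge|I_i|+|I_{i+1}|$, and on $T_i$ the two paths are at distance $\Delta_i$. So the first sum is at most the integral of $\rho(x(t),x'(t))$ over $\bigcup_iT_i$.

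Between $y_i$ and $y_i'$ the paths are at distance at least $\rho(a_{i-1},a_i)-\Delta_{i-1}-\Delta_i$. Therefore
\[
\rho(a_{i-1},a_i)|y_i-y_i'|\le\int_{I_i}\rho(x(t),x'(t))\dd t+|I_i|(\Delta_{i-1}+\Delta_i).
\]
Summing over $i$ and inserting the bound just obtained gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Fix $k\ge1$. The assumption gives $\P(\rho(A_{i-1},A_i)\le u)\le Ku^\gamma$, so $\E\log_+(1/\rho(A_{i-1},A_i))\le C$. By Markov's inequality there is $C_3$ such that the set $G$ of paths with
\[
V\le20k,\qquad\prod_{i=1}^k\rho(a_{i-1},a_i)\ge e^{-C_3k}
\]
has $\P_k(G)\ge1/2$. By Lemma~\ref{lem:pattern}(a), at most $C^k$ patterns occur in $G$.

Fix $f$, $\eps$, and a pattern that belongs to some $x'\in G$ with $\rd(x',f)\le\eps$. Let $x$ be any path with this pattern and $\rd(x,f)\le\eps$. Lemma~\ref{lem:pattern}(b), with the two paths exchanged, shows that
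\[
F(x):=|I_1|\Delta_0+\sum_{i=1}^k\big(|I_i|\Delta_i+\rho(a'_{i-1},a'_i)|y_i-y_i'|\big)\le4\eps .
\]
These paths thus have probability at most $e^{4k}\E_ke^{-kF(X)/\eps}$. Each of the laws $\nu$ in the assumption satisfies $\int e^{-\beta\rho(a,a')}\nu(\mathrm da)\le C\beta^{-\gamma}$ for all $a'\in E$ and $\beta>0$. Integrating out $A_k,\dots,A_0$ and then the positions, we obtain the bound
\[
e^{4k}\,C^{k+1}\Big(\frac{\eps}{k|I_1|}\Big)^{\gamma}\,\prod_{i=1}^k\Big(\frac{\eps}{k|I_i|}\Big)^{\gamma}\cdot k!\prod_{i=1}^k\frac{2\eps}{k\rho(a'_{i-1},a'_i)}\le C^k\eps^{\alpha k+\gamma}.
\]
Summing over the patterns gives $\P_k(G,\ \rd(X,f)\le\eps)\le C^k\eps^{\alpha k+\gamma}$. For $\eps=c\,e^{-r/(\alpha k+\gamma)}$ with $c$ small, this is at most $e^{-r}/4$. By (\ref{eq:union}), $\E_k\rd(X,\CC)^s\ge\eps^s/4$. It remains to multiply by $p_k$ and sum over $k$.
\end{proof}

For the rest of the section $X$ is a compound Poisson process. The next lemma is the converse of Lemma~\ref{lem:code}. It needs no assumption on $\mu$.

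\begin{lem}\label{lem:ball}
There is a constant $C_4$ such that, for all $k\ge0$, $\eps>0$, $u\ge1$, and $f\in\DD$,
\[
\E_k\big[e^{S_\eps-(d+2)V};\ \rd(X,f)\le u\eps\big]\le(C_4u^{d+1})^k .
\]
\end{lem}

\begin{proof}
The case $k=0$ is trivial. Let $k\ge1$ and fix a pattern that belongs to some path $x'$ with $\rd(x',f)\le u\eps$. Note that $|z_i-z_i'|\le\Delta_{i-1}+\Delta_i$. By Lemma~\ref{lem:pattern}(b), every $x$ with this pattern and $\rd(x,f)\le u\eps$ satisfies
\[
\sum_{i=1}^k\big(|I_i||z_i-z_i'|+|z_i||y_i-y_i'|\big)\le4u\eps .
\]
We bound the indicator of this condition by an exponential, as in the previous proof, and use $k!\le k^k$. The contribution of the pattern to $\E_k[e^{S_\eps};\rd(X,f)\le u\eps]$ is then at most
\[
e^{4k}\prod_{i=1}^k\int\frac{1+|z|/\eps}{\mu(Q_\eps(z))}\,e^{-k|I_i||z-z_i'|/(u\eps)}\left(k\int_{I_i}e^{-k|z||y-y_i'|/(u\eps)}\dd y\right)\mu(\mathrm dz).
\]
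The term in parentheses is at most $\min\{1,2u\eps/|z|\}\le3u/(1+|z|/\eps)$. With $\beta:=k|I_i|/u\le1$, the $i$-th factor is therefore at most
\[
3u\sum_Q\sup_{z\in Q}e^{-\beta|z-z_i'|/\eps}\le Cu\beta^{-d}=Cu^{d+1}(k|I_i|)^{-d},
\]
where the sum runs over the cubes of the grid. So the pattern contributes at most $(Cu^{d+1})^ke^{dV}$. Multiply by $e^{-(d+2)V}$ and sum over the patterns, using Lemma~\ref{lem:pattern}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}, lower bound]
We have $\E|\xi_\eps|\le C$ and $\E_kV\le5k$. So there is $C$ such that, for all $k\ge1$ and $\eps\le1$, the event
\[
G:=\{S_\eps-(d+2)V\ge\alpha k\log(1/\eps)-Ck\}
\]
has $\P_k(G)\ge1/2$. Lemma~\ref{lem:ball} with $u=1$ gives $\P_k(G,\ \rd(X,f)\le\eps)\le C^k\eps^{\alpha k}$. For $\eps=c\,e^{-r/(\alpha k)}$ with $c$ small, this is at most $e^{-r}/4$. Apply (\ref{eq:union}) and sum over $k$ with weights $p_k$.
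\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}, lower bound for the error]
Fix $\delta\in\,]0,1/4[$ and let $r$ be large. Let $m$ be a minimizer in the definition of $\Phi(r)$, and put $\eps:=e^{-m}$ and $\theta:=\theta(m)$.

\emph{Step 1: choice of the increments.} Let $\zeta(z):=\theta J_\eps(z)/\log m$. By Lemma~\ref{lem:theta} we have $\E m^{\zeta(Z)}=m$ and $\E m^{2\zeta(Z)}=M_m(2\theta)\le m^B$ for a constant $B$. Hence $\E[m^{\zeta(Z)};\zeta(Z)\ge B]\le1$, and
\[
\sum_{0\le j<B/\delta}m^{(j+1)\delta}\,\P(\zeta(Z)\ge j\delta)\ge m-1 .
\]
The number of terms does not depend on $m$. So there is $u\in[0,B]$ with
\[
q:=\P(\zeta(Z)\ge u)\ge m^{1-u-2\delta}.
\]
As $q\le1$, necessarily $u\ge1/2$.

\emph{Step 2: choice of the number of jumps.} Let
\[
k:=\Big\lceil\frac{(1+\delta)r\theta}{u\log m}\Big\rceil\approx\frac m{\log m},\qquad G:=\{V\le10k,\ \zeta(Z_i)\ge u\text{ for all }i\le k\}.
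\]
By independence $\P_k(G)\ge q^k/2$, and $q^k\ge e^{-Cm}$. On $G$ we have $S_\eps\ge(1+\delta)r$. Since $m=o(r)$, Lemma~\ref{lem:ball} gives
\[
e^r\,\P_k(G,\ \rd(X,f)\le\eps)\le C^ke^{-\delta r}\le q^k/4 .
\]

\emph{Step 3: conclusion.} We have $p_k\ge e^{-\lambda}(\lambda/k)^k\ge e^{-\lambda}m^{-k}$. So (\ref{eq:union}) yields
\[
\Dq(r)^s\ge e^{-sm}p_kq^k/4\ge c\,e^{-sm}m^{-k(u+2\delta)}.
\]
Therefore $-s\log\Dq(r)\le sm+(1+\delta)(1+4\delta)r\theta+C\log m$. Divide by $s\Phi(r)=sm+r\theta$, let $r\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Only $m\approx\sqrt{r\log r}$ matter in $\Phi$, and for these $\log m\sim\frac12\log r$. Moreover,
\[
\min_{m>0}\Big(m+\frac{r\log r}{2s\alpha m}\Big)=\sqrt{\frac{2}{s\alpha}\,r\log r}.
\]
So it suffices to show $\theta(m)\gtrsim(\log m)/(\alpha m)$ in (a), and the reverse relation in (b).

(a) By the assumption and (\ref{eq:mom}), the probability of $F:=\{J_{e^{-m}}(Z)>(\alpha+2\delta)m\}$ decays faster than every power of $m$. For $t:=(\log m)/((\alpha+3\delta)m)$, the quantity $M_m(2t)$ grows at most polynomially, by (\ref{eq:expmom}). Hence, for large $m$,
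\[
M_m(t)\le m^{(\alpha+2\delta)/(\alpha+3\delta)}+\big(\P(F)M_m(2t)\big)^{1/2}\le m ,
\]
that is, $\theta(m)\ge t$.

Now let $\gamma$ be the upper quantization dimension. Thus $\gamma=\limsup_{\eps\to0}\log n(\eps)/\log(1/\eps)$, where $n(\eps)$ is the number of points needed to quantize $Z$ with $L^s$-error $\eps$. For small $\beta>0$ and large $m$, some set of at most $e^{(\gamma+\delta/2)m}$ points achieves the error $e^{-(1+\beta)m}$. At most $Ce^{(\gamma+\delta/2)m}$ cubes of side $e^{-m}$ lie within distance $e^{-m}$ of this set. By Markov's inequality they carry all but $e^{-s\beta m}$ of the mass. So $\P(\Gamma_m>\gamma+\delta)\le e^{-s\beta m}+Ce^{-\delta m/2}$.

(b) Let $\delta<1$. For $c$ small and $m$ large, $\P(\Gamma_m>\gamma-\delta,\ |Z|\ge c)\ge c$. Thus $M_m(t)\ge c\,(ce^{(\alpha-\delta)m})^t$, which gives $\theta(m)\lesssim(\log m)/((\alpha-\delta)m)$.
\end{proof}

\begin{proof}[Details for Example~\ref{ex:biased}]
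Let $n:=\lceil m/\log3\rceil$, and let $T(Z)$ be the interval of the $n$-th stage of the Cantor construction that contains $Z$. Each such interval meets a bounded number of cubes of side $e^{-m}$, and conversely. Hence $\mu(T(Z))/\mu(Q_{e^{-m}}(Z))$ and its reciprocal have bounded expectations. Also, $-\log\mu(T(Z))$ is a sum of $n$ bounded i.i.d.\ variables with mean $\gamma\log3$. By the inequalities of Markov and Hoeffding, $\P(|\Gamma_m-\gamma|>\delta)$ decays exponentially. So both parts of Corollary~\ref{cor:dim} apply.

The quantization dimension $\gamma_s$ is given by $\sum_i(q_i3^{-s})^u=1$ with $u=\gamma_s/(s+\gamma_s)$, see \cite[Section~14]{GL}. Thus $\gamma_s\log3=(1-u)^{-1}\log\sum_iq_i^u$. By the strict form of Jensen's inequality this exceeds $\gamma\log3$.
\end{proof}

\begin{proof}[Details for Example~\ref{ex:atomic}]
Fix $u>\beta$, and write $t:=u(\log m)/m$ and $Q:=Q_{e^{-m}}$. The measure $\nu_n$ charges at most $Ce^{n\wedge m}$ cubes. So, by Jensen's inequality and for large $m$,
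\[
\E\mu(Q(Z))^{-t}\le C\sum_nn^{-(1+\beta)(1-t)}e^{t(n\wedge m)}\le Cm^{u-\beta};
\]
for the last step, split the sum at $n=(1-\beta/u)m$.

At most $e^m/10$ cubes are charged by $\nu_1,\dots,\nu_{m-3}$. Every cube has $\nu_n$-mass at most $e^{-m}+e^{-n}$. Hence the remaining cubes have $\mu$-mass at most $9e^{-m}$ each, and total $\nu_n$-mass at least $4/5$ for all $n\ge m$. This gives $\E\mu(Q(Z))^{-t}\ge cm^{u-\beta}$. As $1\le Z\le2$, we conclude that $M_m(t)\approx m^{2u-\beta}$. Therefore $\theta(m)\sim\frac{1+\beta}2(\log m)/m$, and Theorem~\ref{thm:log} gives the rate.
\end{proof}

\section{The constant in the quantization error}\label{sec:const}

We prove Theorems~\ref{thm:finite} and~\ref{thm:strong} together. A finite metric space embeds isometrically into $(\R^{\#E},\|\cdot\|_\infty)$ by $a\mapsto\rho(a,\cdot)$. So in both theorems the paths take values in some normed space $(\R^d,|\cdot|)$.

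The idea is as follows. The error is dominated by paths with about $\kappa$ jumps. For these, the attainable accuracy is so fine that a ball in $\DD$ is essentially a ball for a weighted $\ell_1$-norm on positions and values. Its dimension tends to infinity with $r$, and so a random codebook attains the volume bound.

Let $k\ge2$ and $\eta:=e^{-k}$. A path $x$ with $k$ jumps is called \emph{tame} if all $\ell_i$ and all $|z_i|$ are at least $\eta$. For tame $x$ we define a norm on $\R^k\times(\R^d)^k$ by
\[
\|(u,b)\|_x:=\sum_{i=1}^k\big(|z_i||u_i|+\ell_i|b_i|\big).
\]
We write $(y,a)$ for $(y_1,\dots,y_k,a_1,\dots,a_k)$.

\begin{lem}\label{lem:local}
Let $x$ be tame and $\eps\le\eta^4$.
\begin{enumerate}
\item[(a)] If $\|(y',a')-(y,a)\|_x\le\eps$, then $0<y_1'<\dots<y_k'<1$ and $\max_i|a_i'-a_i|\le\eta^3$. The path $x'$ with these data and with $a_0'=a_0$ satisfies $\rd(x,x')\le(1+\eta)\eps$.
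\item[(b)] Let $f\in\DD$ with $\rd(x,f)\le\eps$. There is a point $(u,b)$ such that every path $x'$ with $k$ jumps and $\rd(x',f)\le\eps$ satisfies
\[
\|(y',a')-(u,b)\|_x\le(1+20\eta)\eps,\qquad\max_{0\le i\le k}|a_i'-a_i|\le\eta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) All $|y_i'-y_i|$ and $|a_i'-a_i|$ are at most $\eps/\eta\le\eta^3$. So the order of the positions is preserved, and $\ell_i'\le(1+\eta)\ell_i$. Moving first the positions and then the values costs at most $\sum_i|z_i||y_i'-y_i|+\sum_i\ell_i'|a_i'-a_i|\le(1+\eta)\eps$.

(b) Consider the disjoint intervals
\[
U_i:=\,]y_i-\eta^2,y_i+\eta^2[\quad(1\le i\le k),\qquad T_i:=[y_i+\eta^2,y_{i+1}-\eta^2]\quad(0\le i\le k).
\]
If $x'$ were constant on $U_i$, we would have $\rd(x,x')\ge\eta^2|z_i|\ge\eta^3>2\eps$. So each $U_i$ contains exactly one jump of $x'$, and $x'=a_i'$ on $T_i$. Since $|T_i|\ge(1-2\eta)\ell_i\ge\eta/2$, we get
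\begin{equation}\label{eq:values}
\sum_{i=0}^k|a_i'-a_i|\le4\eps/\eta\le\eta .
\end{equation}
Let $b_i$ be the mean of $f$ over $T_i$. Then
\begin{equation}\label{eq:T}
(1-2\eta)\,\ell_i|a_i'-b_i|\le\int_{T_i}|x'-f|\dd t .
\end{equation}

Let $x''$ be the path with the positions of $x'$ and the values of $x$. By (\ref{eq:values}),
\[
\sum_i\int_{U_i}|x''-x'|\dd t\le4\eta^2\cdot4\eps/\eta=16\eta\eps .
\]
Choose a linear functional $\psi_i$ of norm one with $\psi_i(z_i)=|z_i|$. Then
\[
\int_{U_i}\psi_i(x''-f)\dd t=|z_i|(y_i+\eta^2-y_i')+\int_{U_i}\psi_i(a_{i-1}-f)\dd t=:|z_i|(u_i-y_i').
\]
The number $u_i$ defined in this way depends only on $x$ and $f$. Consequently
\[
\sum_i|z_i||y_i'-u_i|\le\sum_i\int_{U_i}|x'-f|\dd t+16\eta\eps .
\]
Together with (\ref{eq:T}), this bounds the norm by $\eps/(1-2\eta)+16\eta\eps\le(1+20\eta)\eps$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:finite} and~\ref{thm:strong}]
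Theorems~\ref{thm:finite} and~\ref{thm:strong}(a) form the \emph{discrete case}, where $\alpha=1$. Theorem~\ref{thm:strong}(b) is the \emph{continuous case}, where $\alpha=1+d$. Let $\KK:=\KK(sr/\alpha)$. Uniformly in $k\in\KK$ we have $k/\log r\to\infty$ and $r/k^2\to\infty$. In particular, Lemma~\ref{lem:local} applies, for large $r$, when $\eps$ is a fixed multiple of $e^{-r/(\alpha k)}$. All limits below are uniform in $k\in\KK$.

\emph{Step 1: typical paths.} We have $\P_k(\min_i\ell_i<\eta)\le k(k+1)\eta\to0$. For compound Poisson processes, $k\,\P(|Z|<e^{-k})\to0$ because $\log|Z|$ is integrable. Hence $X$ is tame with $\P_k$-probability tending to one. Put
\[
v(x):=\prod_{i=1}^k\frac2{|z_i|}\quad\text{(discrete case)},\qquad
v(x):=\frac{k!}{(\alpha k)!}\prod_{i=1}^k\frac{2\,d!\,\omega}{|z_i|\,\ell_i^d}\quad\text{(continuous case)}.
\]
The unit ball of a norm on $\R^n$ has volume $\frac1{n!}\int e^{-\|u\|}\dd u$. Therefore $v(x)\eps^{\alpha k}/k!$ is the volume of $\{u:\|(u,0)\|_x\le\eps\}$ in the discrete case, and of $\{(u,b):\|(u,b)\|_x\le\eps\}$ in the continuous case.

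The spacings have the law of $k+1$ independent standard exponential variables divided by their sum. The logarithm of such a variable has mean $-\gamma_{\rm E}$. So $k(\prod_{i=1}^k\ell_i)^{1/k}\to e^{-\gamma_{\rm E}}$ in probability. Using $(k!)^{1/k}\sim k/e$ and $((\alpha k)!)^{1/k}\sim(\alpha k/e)^\alpha$, we find that $v(X)^{1/k}\to v_*$ in probability, where
\[
v_*=2e^{-\chi}\quad\text{(discrete case)},\qquad v_*=2\,d!\,\omega\,\alpha^{-\alpha}e^{d(1+\gamma_{\rm E})-\chi}\quad\text{(continuous case)}.
\]
In each case the constant claimed in the theorem is $c_*:=(e^h/v_*)^{1/\alpha}$.

In the continuous case let $w(x)=\bar w(x):=\prod_i\varphi(z_i)$. Then $(Y_1,\dots,Y_k,A_1,\dots,A_k)$ has density $k!\,w$. In the discrete case let
\[
w(x):=\P(A_i=a_i,\ 0\le i\le k),\qquad\bar w(x):=\P(|A_i-a_i|\le\eta,\ 0\le i\le k).
\]
Both $-\frac1k\log w(X)$ and $-\frac1k\log\bar w(X)$ tend to $h$ in probability. For $w$ this is the assumption or the law of large numbers. For finite $E$ we have $\bar w=w$ once $k$ is large. For discrete $\mu$ and $2\eta\le\beta$ we have $w(x)\le\bar w(x)\le\prod_i\mu(B(z_i,\beta))$, where $B(z,\beta)$ is the closed ball. The claim then follows from the law of large numbers, since $-\E\log\mu(B(Z,\beta))\uparrow h<\infty$ as $\beta\downarrow0$.

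\emph{Step 2: lower bound.} Fix $\delta>0$. Let $G$ be the set of tame paths with $v(x)\le(v_*e^\delta)^k$ and $\bar w(x)\le e^{-(h-\delta)k}$. By Step~1, $\P_k(G)\to1$. Let $\eps:=e^{-3\delta}c_*e^{-r/(\alpha k)}$ and $f\in\DD$. Suppose that some $x\in G$ satisfies $\rd(x,f)\le\eps$, and apply Lemma~\ref{lem:local}(b) to it.

In the continuous case the density is at most $k!\,e^{-(h-\delta)k}$ on $G$. In the discrete case the values of $X$ lie within $\eta$ of those of $x$ with probability $\bar w(x)$, independently of the positions. In both cases
\[
\P_k(G,\ \rd(X,f)\le\eps)\le e^{-(h-\delta)k}\,v(x)\big((1+20\eta)\eps\big)^{\alpha k}\le(1+20\eta)^{\alpha k}e^{-\delta k}e^{-r}=o(e^{-r}).
\]
Now (\ref{eq:union}) and Lemma~\ref{lem:psi} give
\[
\Dq(r)^s\gtrsim(e^{-3\delta}c_*)^s\sum_{k\in\KK}p_ke^{-sr/(\alpha k)}\sim(e^{-3\delta}c_*)^s\,\Psi_0(sr/\alpha).
\]

\emph{Step 3: random codebooks.} In the discrete case let $\tilde X$ have the law of $X$ under $\P_k$, and put $\tilde w:=w$.

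In the continuous case we first smooth the density. Take continuous, compactly supported densities $\varphi_n$ that converge to $\varphi$ almost everywhere. Let $g$ be the density proportional to $(1+|z|)^{-d-1}$, and fix $\beta\in\,]0,1[$ with $-\log(1-\beta)<\delta$. The functions $-\log((1-\beta)\varphi_n+\beta g)$ are bounded above by the $\mu$-integrable function $-\log(\beta g)$. By Fatou's lemma, $\tilde\varphi:=(1-\beta)\varphi_n+\beta g$ satisfies $-\E\log\tilde\varphi(Z)<h+\delta$ for some $n$. Moreover, $\log\tilde\varphi$ is $\mu$-integrable and uniformly continuous. Define $\tilde X$ as $X$ under $\P_k$, but with increment density $\tilde\varphi$, and put $\tilde w(x):=\prod_i\tilde\varphi(z_i)$.

Let $\tilde G$ be the set of tame paths with $v(x)\ge(v_*e^{-\delta})^k$ and $\tilde w(x)\ge e^{-(h+\delta)k}$, starting at $0$ in the compound Poisson case. Then $\P_k(X\in\tilde G)\to1$. Let $\eps_k:=e^{4\delta}c_*e^{-r/(\alpha k)}$ and $x\in\tilde G$. In the continuous case, uniform continuity shows that $\tilde w(x')\ge e^{-\delta k}\tilde w(x)$ for large $k$ and all $x'$ as in Lemma~\ref{lem:local}(a). In the discrete case we use that lemma with $a'=a$. Either way,
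\[
\P\big(\rd(x,\tilde X)\le(1+\eta)\eps_k\big)\ge e^{-(h+2\delta)k}\,v(x)\,\eps_k^{\alpha k}\ge e^{\delta k-r}.
\]
Take $\lfloor e^r/r\rfloor$ independent copies of $\tilde X$. The probability that none is within $(1+\eta)\eps_k$ of $x$ is at most $\exp(-e^{\delta k}/(2r))$, which tends to zero. By Fubini's theorem there is a deterministic codebook $\CC^{(k)}$ with at most $e^r/r$ elements such that
\[
F_k:=\{\rd(X,\CC^{(k)})>(1+\eta)\eps_k\}\qquad\text{satisfies}\qquad\P_k(F_k)\to0 .
\]
In the setting of Theorem~\ref{thm:finite} its elements are $E$-valued, as they must be.

\emph{Step 4: the remaining paths.} In each case there are a codebook $\CC_r$ with $\#\CC_r\le e^r/2$ and an event $B_r\supseteq\{N=0\}$ that satisfy (\ref{eq:reserve}). For finite $E$, use (\ref{eq:pathwise}) with $\gamma=0$ at rate $r-1$, and take $B_r=\{N=0\}$. For compound Poisson processes, use Lemma~\ref{lem:reserve}. Its hypothesis (\ref{eq:reg}) follows from (\ref{eq:expmom}) in the continuous case. In the discrete case it follows from $e^{\xi_\eps}\le(1+|Z|)/\mu(\{Z\})$ and the Cauchy--Schwarz inequality, with $2t=\min\{s',1-q\}$.

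The codebook $\CC:=\CC_r\cup\bigcup_{k\in\KK}\CC^{(k)}$ has at most $e^r$ elements, because $\#\KK=o(r)$. For $k\in\KK$, (\ref{eq:reserve}) and the Cauchy--Schwarz inequality give
\[
\E_k[\rd(X,\CC)^s;B_r^c]\le((1+\eta)\eps_k)^s+C\,\P_k(F_k)^{1/2}(r^2e^{-r})^{s/(\alpha k)}=(1+o(1))\,\eps_k^s .
\]
For all other $k\ge1$ the left-hand side is at most $Cr^{2s}e^{-sr/(\alpha k)}$. By Lemma~\ref{lem:psi}, these $k$ and the event $B_r$ together contribute $o(\Psi_0(sr/\alpha))$. Hence
\[
\Dq(r)^s\lesssim(e^{4\delta}c_*)^s\,\Psi_0(sr/\alpha).
\]
Letting $\delta\to0$ here and in Step~2 completes the proof.
\end{proof}

\section{The entropy coding error}\label{sec:entropy}

Both bounds follow by taking expectations in estimates that are already available: Lemma~\ref{lem:code} for the upper bound and Lemma~\ref{lem:ball} for the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By (\ref{eq:U}) and the logarithmic moment condition, $R(\eps)=\E S_\eps$ is finite for $\eps\le1$.

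\emph{Step 1: achievability.} By Lemma~\ref{lem:code} and Gibbs' inequality,
\begin{equation}\label{eq:ach}
\rd(X,\hat X_\eps)\le C_1\eps,\qquad H(\hat X_\eps)\le-\E\log\pi_\eps(\hat X_\eps)\le R(\eps)+C .
\end{equation}

\emph{Step 2: converse.} We claim that, for every reconstruction $\hat X$,
\begin{equation}\label{eq:conv}
\E\rd(X,\hat X)^s\le\eps^s\quad\Longrightarrow\quad I(X;\hat X)\ge R(\eps)-C .
\end{equation}
For $f\in\DD$ let $u(X,f):=\max\{1,\lceil\rd(X,f)/\eps\rceil\}$ and
\[
F(X,f):=S_\eps-(d+2)V-N\log C_4-\big((d+1)N+2\big)\log u(X,f)-\log2 .
\]
Split according to the values of $N$ and $u(X,f)$ and apply Lemma~\ref{lem:ball}. This gives $\E e^{F(X,f)}\le\frac12\sum_{u\ge1}u^{-2}\le1$ for every $f$. So $e^F$ has integral at most $1$ with respect to $\P_X\otimes\P_{\hat X}$.

We may assume that $I(X;\hat X)<\infty$. Let $g$ be the density of the joint law with respect to this product. Then $\E[e^{F(X,\hat X)}/g(X,\hat X)]\le1$, and Jensen's inequality yields
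\[
I(X;\hat X)=\E\log g(X,\hat X)\ge\E F(X,\hat X).
\]
Now $\E V\le5\lambda$ by Lemma~\ref{lem:pattern}. Also $\E\log^2u(X,\hat X)\le C$, since $\log^2(1+v)\le C(1+v^s)$ for $v\ge0$. By the Cauchy--Schwarz inequality, $F(X,\hat X)$ is integrable with mean at least $R(\eps)-C$. This proves (\ref{eq:conv}).

\emph{Step 3: removing the additive constants.} For an integer $n$, the grid of mesh $\eps$ refines that of mesh $n\eps$. So, by dominated convergence,
\[
R(\eps)-R(n\eps)\ge\lambda\,\E\log\frac{1+|Z|/\eps}{1+|Z|/(n\eps)}\longrightarrow\lambda\log n,\qquad\eps\to0 .
\]
Fix $n$ such that $\lambda\log n$ exceeds the additive constants in (\ref{eq:ach}) and (\ref{eq:conv}). For small $\eps$ we then have $H(\hat X_{n\eps})\le R(\eps)$. On the other hand, every $\hat X$ with $L^s$-error at most $\eps/n$ has $I(X;\hat X)>R(\eps)$. Thus
\[
\eps/n\le D(R(\eps))\le\De(R(\eps))\le C_1n\eps .
\]
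If $\mu$ is $\gamma$-regular, then $R(\eps)=\lambda(1+\gamma)\log(1/\eps)+O(1)$. The last assertion follows because $D$ and $\De$ are non-increasing.
\end{proof}

\end{document}
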